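\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{The zero--mass limit of stochastic optimal transport for the Langevin dynamics with a variable diffusion matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stochastic optimal transport for the Langevin dynamics $\Gamma$--converges to its overdamped counterpart as the mass tends to zero. The uniformly elliptic diffusion matrix may depend on time, position and momentum, the cost may have any growth order $p\in(1,\infty)$, and the marginal distributions are arbitrary. The upper bound was known only for the identity matrix. For diffusion matrices depending on time and position, we determine exactly which parabolic moduli of continuity $\omega$ guarantee the limit: all of them if $p<2$, those with $\int_0^1\omega(r)^2r^{-1}dr<\infty$ if $p=2$, and those with $\omega(r)=o(r^{1-2/p})$ if $p>2$. We also treat costs of Orlicz growth, and show that a doubling condition on the cost is necessary when the particles start at rest.
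\end{abstract}

\section{Introduction}\label{sec:1}

Stochastic optimal transport (SOT) asks for the cheapest drift that carries a diffusion from one given distribution to another. With a quadratic cost it is Schr\"odinger's problem (see \cite{Leo,MT}). Mikami \cite{Mik} formulated an SOT for particles of positive mass in which only the distributions of the positions are prescribed at both ends. He studied whether the usual SOT is recovered as the mass vanishes. We first recall his setting.

Let $\gamma>0$, and let $\sigma$ be a bounded $d\times d$--matrix function on $[0,1]\times\R^{2d}$. For $m>0$, let $\cA^m$ be the set of weak solutions $Z=(X,Y)$ on $[0,1]$ of
\begin{equation}\label{kin}
dX(t)=\frac1mY(t)dt,\qquad dY(t)=\Big\{u(t)-\frac\gamma mY(t)\Big\}dt+\sigma(t,Z(t))dW(t).
\end{equation}
Here $X$ is the position, $Y$ the momentum, $W$ a Brownian motion, and $u$ a progressively measurable control. Put $\sigma_0(t,x):=\sigma(t,(x,0))$, and let $\cA$ be the set of weak solutions of
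\begin{equation}\label{over}
\gamma\,d\bar X(t)=\bar u(t)dt+\sigma_0(t,\bar X(t))dB(t),
\end{equation}
where $B$ is a Brownian motion. The filtered probability space and the control are part of a solution. For a cost function $L\ge0$, let
\[
J(Z):=E\int_0^1L(t,Z(t);u(t))dt,\qquad J(\bar X):=E\int_0^1L(t,(\bar X(t),0);\bar u(t))dt.
\]
We write $\cP(\R^d)$ for the space of Borel probability measures on $\R^d$, and $P^\xi$ for the law of $\xi$.

\begin{definition}[\cite{Mik}]
For $P_0,P_1\in\cP(\R^d)$ and $D\subset\cP(\R^d)$, let
\begin{align*}
\cA^m(D,P_0;P_1)&:=\{Z\in\cA^m:P^{X(0)}=P_0,\ P^{X(1)}=P_1,\ P^{Y(0)}\in D\},\\
\cA(P_0,P_1)&:=\{\bar X\in\cA:P^{\bar X(0)}=P_0,\ P^{\bar X(1)}=P_1\}.
\end{align*}
The infima of $J$ over these sets are denoted by $V^m(D,P_0;P_1)$ and $V^0(P_0,P_1)$, with $\inf\emptyset=\infty$.
\end{definition}

The problem is to decide whether
\begin{equation}\label{limit}
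\lim_{m\to0}V^m(D^m,P_0;P_1)=V^0(P_0,P_1)
\end{equation}
when the sets $D^m$ shrink to $\{\delta_0\}$. The lower bound is proved in \cite[Theorem 2.2]{Mik} for bounded continuous $\sigma$ and convex superlinear $L$. The upper bound is proved there when $\sigma$ is the identity matrix and
\begin{equation}\label{hom}
L(t,z;ru)-L(t,z;0)\le r^2\{L(t,z;u)-L(t,z;0)\},\qquad 0<r<1.
\end{equation}
Condition \eqref{hom} excludes $|u|^p$ for $p<2$. It is also required that either $L$ has power growth \cite[Corollary 2.5]{Mik}, or $D^m$ contains all laws whose first moment is below an explicit bound \cite[Corollary 2.2]{Mik}.

Without control, the zero--mass limit is the Smoluchowski--Kramers approximation (see \cite{HMVW}). The kinetic Schr\"odinger problem with constraints on the positions is studied for long times in \cite{CCGR}. Perturbative expansions of related problems near the overdamped regime are given in \cite{SLBM}. We know of no upper bound in \eqref{limit} for a variable $\sigma$. The difficulty is that $P_1$ must be reached exactly, and the cost of doing so depends on the fine structure of $P_1$.

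In this paper we prove \eqref{limit} for variable $\sigma$ and without \eqref{hom}, together with $\Gamma$--convergence on the path space over the closed interval $[0,1]$. For costs of growth order $p$ and $\sigma=\sigma(t,x)$, we give a necessary and sufficient condition on the modulus of continuity of $\sigma$. We also show that \eqref{limit} is false in the generality in which the lower bound holds.

The proof has two parts. Away from $t=1$, we reduce to bounded controls and use weak uniqueness. Near $t=1$, the noises in \eqref{kin} and \eqref{over} have different covariance matrices, which a scalar time change cannot match. We therefore let the controller see noisy observations of $B(1)$. Their precision is adjusted along a geometric time grid, so that the conditional covariance of the target matches the covariance of the noise still to come.

Several ingredients are borrowed. The process $\eta$ in \eqref{eta}, its time change, and the compactness argument come from \cite{Mik}. Forcing two diffusions with multiplicative noise to meet at a fixed time by a singular drift goes back to Wang \cite{Wang}. Gaussian observations with adaptively chosen precision underlie Eldan's stochastic localization \cite{Eld,EM}. The square Dini condition, and counterexamples built from oscillations on many scales, are familiar from the study of singular parabolic and elliptic measures \cite{FK,FJK}.

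Section \ref{sec:2} contains the statements, section \ref{sec:3} the constructions, and section \ref{sec:4} the proofs of the main results.

We use the following notation.

$\circ$ $a:=\sigma\sigma^*$ and $a_0:=\sigma_0\sigma_0^*$, where $*$ denotes the transpose.

$\circ$ $\osc_IF:=\sup_{s,t\in I}|F(t)-F(s)|$, and $\|\cdot\|_p$ is the $L^p$--norm.

$\circ$ A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is subadditive, and $\omega(s)\le\omega(r)(1+s/r)$.

$\circ$ $C$ and $c$ are positive constants that may change from line to line. They depend only on $d$ and on the data in the assumptions below, unless a subscript indicates more.

\section{Main results}\label{sec:2}

Our assumptions are as follows.

\medskip\noindent
(A1) There are $\Lambda\ge1$ and a modulus $\omega$ such that $\Lambda^{-1}I\le a\le\Lambda I$ and
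\[
|\sigma(t,z)-\sigma(t',z')|\le\omega(|t-t'|^{1/2}+|z-z'|).
\]
(A2) (i) $\Phi:[0,\infty)\to[0,\infty)$ is convex, $\Phi(0)=0$, $\Phi(r)/r\to\infty$ as $r\to\infty$, and $0<\Phi(2r)\le C\Phi(r)$ for $r>0$.

\noindent
(ii) $L\ge0$ is continuous, convex in $u$, and
\[
C^{-1}\Phi(|u|)-C\le L(t,z;u)\le C(1+\Phi(|u|)).
\]
(A3) At least one of the following holds.

\noindent
(i) $\int_1^\infty\Phi(r)r^{-3}dr<\infty$.

\noindent
(ii) $\Phi(r)/r^2\le C\Phi(s)/s^2$ whenever $1\le r\le s\le r^2$, and
\begin{equation}\label{dini}
\int_0^1\Phi\Big(\frac{\omega(r)}r\Big)r\,dr<\infty.
\end{equation}
(iii) $\Phi(r)=r^p$ with $p>2$, $\sigma$ does not depend on $y$, and $\omega(r)=o(r^{1-2/p})$ as $r\to0$.

\begin{remark}
(i) Every bounded, uniformly continuous and uniformly elliptic $\sigma$ satisfies (A1).

\noindent
(ii) For $\Phi(r)=r^p$, (A3) is automatic if $1<p<2$. If $p\ge2$, it holds when $\omega(r)=O(r^\beta)$ for some $\beta>1-2/p$.

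\noindent
(iii) If $\sigma$ is Lipschitz and $\Phi(r)$ is comparable to $r^p(\log r)^b$ at infinity, then (A3) holds for all $p>1$ and $b\in\R$.
\end{remark}

\subsection{Zero--mass limit: variable diffusion matrix}

Our main result is the following $\Gamma$--convergence. Part (i) is essentially due to Mikami \cite{Mik}, and part (ii) is new.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). Let $0<m_n\to0$ and $P_0,P_1\in\cP(\R^d)$.

\noindent
(i) Let $Z_n\in\cA^{m_n}(\cP(\R^d),P_0;P_1)$ satisfy $\sup_nJ(Z_n)<\infty$ and $Y_n(0)\to0$ in law. Then $\{P^{Z_n}\}$ is tight in $\cP(C([0,1];\R^{2d}))$. The limit of any convergent subsequence $\{P^{Z_{n_k}}\}$ is the law of $(\bar X,0)$ for some $\bar X\in\cA(P_0,P_1)$ with $J(\bar X)\le\liminf_kJ(Z_{n_k})$.

\noindent
(ii) Assume also (A3). Let $\bar X\in\cA(P_0,P_1)$ with $J(\bar X)<\infty$, and let $\nu_n\in\cP(\R^d)$ satisfy $\int\Phi(|y|)\nu_n(dy)\to0$. Then for large $n$ there are $Z_n\in\cA^{m_n}(\{\nu_n\},P_0;P_1)$ such that $P^{Z_n(0)}=P_0\times\nu_n$, $Z_n\to(\bar X,0)$ in law in $C([0,1];\R^{2d})$, and
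\[
\limsup_{n\to\infty}J(Z_n)\le J(\bar X).
\]
\end{theorem}

Let $d_{wk}$ be the Prokhorov metric. As in \cite{Mik}, we consider sets $D^m$ such that, as $m\to0$,
\begin{equation}\label{Dm}
\sup_{\nu\in D^m}d_{wk}(\nu,\delta_0)\to0,\qquad\inf_{\nu\in D^m}\int\Phi(|y|)\nu(dy)\to0.
\end{equation}
Examples are particles at rest, $D^m=\{\delta_0\}$, and Maxwellian momenta, $D^m=\{N(0,cmI)\}$.

\begin{corollary}\label{cor:value}
Under (A1)--(A3) and \eqref{Dm}, the limit \eqref{limit} holds in $[0,\infty]$ for all $P_0,P_1\in\cP(\R^d)$. Suppose that $V^0(P_0,P_1)<\infty$, $m_n\to0$, and $Z_n\in\cA^{m_n}(D^{m_n},P_0;P_1)$ are minimizers up to errors tending to zero. Then $\{P^{Z_n}\}$ is tight, and each limit point is the law of $(\bar X,0)$ for a minimizer $\bar X$ of $V^0(P_0,P_1)$.
\end{corollary}

This contains \cite[Corollary 2.5]{Mik}, whose assumptions imply (A1)--(A3) with a power function $\Phi$.

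\subsection{The threshold for costs of power growth}

For these costs and for $\sigma=\sigma(t,x)$, assumption (A3) cannot be weakened. In all counterexamples we take $\gamma=1$.

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$, $\Phi(r)=r^p$, and let $\omega$ be a modulus. The following are equivalent.

\noindent
(i) The limit \eqref{limit} holds for every $\sigma=\sigma(t,x)$ satisfying (A1) with a constant multiple of $\omega$, every $L$ satisfying (A2), all $P_0,P_1$, and all $D^m$ satisfying \eqref{Dm}.

\noindent
(ii) Either $p<2$; or $p=2$ and $\int_0^1\omega(r)^2r^{-1}dr<\infty$; or $p>2$ and $\omega(r)=o(r^{1-2/p})$.

If (ii) fails, there is an example with $d=1$, $L=|u|^p$ and $P_0=\delta_0$ in which
\[
V^0(P_0,P_1)=0<\limsup_{m\to0}V^m(\cP(\R),P_0;P_1).
\]
For $p=2$, the example has $V^m(\cP(\R),P_0;P_1)=\infty$ for every $m>0$.
\end{theorem}

\subsection{The remaining assumptions}

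One cannot omit the doubling condition in (A2, i), the conditions on $\Phi$ in (A3), or the ellipticity in (A1).

\begin{theorem}\label{thm:counter}
In each of the following cases there are $P_0,P_1$ with $V^0(P_0,P_1)<\infty$ and $V^m(D,P_0;P_1)=\infty$ for every $m>0$.

\noindent
(i) $d=1$, $\sigma=1$, $D=\{\delta_0\}$ and $L=\Phi(|u|)$, where $\Phi\ge0$ is any convex superlinear function with $\Phi(0)=0$ and $\limsup_{r\to\infty}\Phi(2r)/\Phi(r)=\infty$.

\noindent
(ii) $d=1$, $\sigma=1$, $D=\cP(\R)$ and $L=\Phi(|u|)$, for a certain $\Phi$ that satisfies (A2, i) and $cr^{3/2}\le\Phi(r)\le r^2$ for $r\ge1$.

\noindent
(iii) $d=2$, $\sigma=\operatorname{diag}(1,\arctan y_1)$, $D=\cP(\R^2)$ and $L=|u|^2$.
\end{theorem}

The one--dimensional examples extend to every $d$ by adding independent Brownian coordinates. For radial costs satisfying \eqref{hom}, we obtain a characterization.

\begin{corollary}\label{cor:rest}
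Let $\sigma=I$ and $L=\Phi(|u|)$, where $\Phi$ is convex, $\Phi(0)=0$, and $\Phi(r)/r^2$ is positive and nondecreasing. Then \eqref{limit} holds with $D^m=\{\delta_0\}$ for all $P_0,P_1$ if and only if $\limsup_{r\to\infty}\Phi(2r)/\Phi(r)<\infty$.
\end{corollary}

\begin{remark}
Our results do not contain \cite[Corollary 2.2]{Mik}, which allows faster growth of $L$ when $\sigma=I$ and $D^m$ is large. Theorem \ref{thm:counter}, (i) shows that some requirement on $D^m$ beyond \eqref{Dm} is needed there. Two borderline questions remain open. When $p>2$ and $\sigma$ depends on the momentum, we do not treat moduli that are $o(r^{1-2/p})$ but violate \eqref{dini}. Nor do we characterize the admissible $\Phi$ among those whose growth rate oscillates.
\end{remark}

\section{Lemmas}\label{sec:3}

We assume (A1) and (A2) throughout this section. Replacing $(X,\bar X,m)$ by $(\gamma X,\gamma\bar X,m/\gamma)$, we take $\gamma=1$ from now on. We use the following known facts.

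\medskip\noindent
(F1) Equation \eqref{over} with a bounded measurable nonanticipative drift is well posed in law, and the law is given by Girsanov's formula \cite[Chapters 6 and 7]{SV}. In particular, it depends measurably on parameters. Equation \eqref{kin} has a weak solution for any initial law, if the control is constant in time and is part of the initial data \cite[Chapter IV]{IW}.

\noindent
(F2) Let $R\ge1$, let $b(t,x)$ be Borel with $|b|\le R$, and let $\varphi\in C_0^\infty(\R^d)$. The problem
\[
\partial_tF+\tfrac12\operatorname{tr}(a_0\nabla^2F)+\langle b,\nabla F\rangle=0,\qquad F(T,\cdot)=\varphi
\]
has a solution in $W^{1,2}_{d+3}$, with $F$ and $\nabla F$ bounded and continuous \cite[Chapter 5]{Kry08}. The interior $W^{1,2}_{d+3}$--estimate, Sobolev's embedding and scaling give
\begin{equation}\label{grad}
|\nabla F(t,x)|\le C\rho^{-1}\osc_{[t,T]\times\{|x'-x|\le\rho\}}F\qquad\text{if }\rho=\sqrt{T-t}\le1/R.
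\end{equation}

\noindent
(F3) For $\bar X\in\cA$ and Borel $H\ge0$, Krylov's estimate reads
\[
E\int_0^1H(t,\bar X)dt\le C\Big(1+E\int_0^1|\bar u|dt\Big)^{d/(d+1)}\|H\|_{d+1}
\]
(\cite[Lemma 5.1]{Kry86}, \cite[Lemma 4.1]{Kry20}). By mollification, It\^o's formula applies to $F(t,\bar X(t))$, with $F$ as in (F2), whenever $E\int|\bar u|dt<\infty$.

\noindent
(F4) Let $(\zeta,\xi)$ be a pair of random elements of Polish spaces, and let $P^{\zeta'}=P^\zeta$. Then there is a Borel function $\xi'$ of $\zeta'$ and of an independent uniform variable such that $P^{(\zeta',\xi')}=P^{(\zeta,\xi)}$ \cite[Theorem 6.10]{Kal}. We add independent variables to the probability space whenever necessary.

\medskip
By (A2, i), there is $q\ge1$ such that
\[
\Phi(\lambda r)\le\max(\lambda,\lambda^q)\Phi(r),\qquad\Phi(r+s)\le C(\Phi(r)+\Phi(s)).
\]
The Burkholder--Davis--Gundy (BDG) inequality $E\Phi(\sup|M|)\le CE\Phi(\langle M\rangle_\infty^{1/2})$ holds for continuous martingales starting at $0$ \cite[Chapter IV, \S4]{RY}. The letter $G$ denotes random variables $\ge1$, changing from line to line, each of whose moments is bounded by a constant. If $A\ge0$ is independent of $G$, in particular if it is deterministic, then $E\Phi(AG)\le CE\Phi(A)$.

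For $m>0$, let
\[
f(t):=1-e^{-(1-t)/m},\qquad v(t):=\int_t^1f^2ds,\qquad\Psi\varphi(t):=\frac1m\int_0^te^{-(t-s)/m}\varphi(s)ds.
\]
For $Z\in\cA^m$, the process $\eta:=X+fY$ satisfies
\begin{equation}\label{eta}
d\eta=f(t)\{u\,dt+\sigma(t,Z)dW\},\qquad\eta(1)=X(1).
\end{equation}

The first lemma gives estimates that are uniform in the mass.

\begin{lemma}\label{lem:osc}
Let $m\le1$, and let $Z$ solve \eqref{kin} on $[0,T]$. Put $g_0:=|Y(0)|+\Psi|u|$ and $g:=g_0+|u|$. For $t\in[1/2,T]$ and intervals $I\subset[1/2,T]$,
\begin{gather*}
|Y(t)|\le\sqrt m\,G+mg_0(t),\qquad\osc_IZ\le|I|^{1/2}G+C\int_Ig\,ds,\\
\osc_IX\le\min(|I|^{1/2},|I|m^{-1/2})G+C\int_Ig\,ds,\\
m\Phi(g_0(t))+\int_0^t\Phi(g)ds\le C\Big(\Phi(|Y(0)|)+\int_0^t\Phi(|u|)ds\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $Y''(t):=\int_0^te^{-(t-s)/m}\sigma dW$ and $X''(t):=\int_0^tY''ds/m=\int_0^t\sigma dW-Y''(t)$. Write $Z=Z'+Z''$. Then $Y'=e^{-t/m}Y(0)+m\Psi u$, $\dot X'=Y'/m$ and $\dot Y'=u-Y'/m$. For $t\ge1/2$ we get $|Y'|\le mg_0$ and $|\dot Z'|\le Cg$.

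By BDG, $|Y''(t)|\le\sqrt m\,G$, and hence $\osc_IX''\le|I|m^{-1/2}G$. Also,
\[
Y''(t)-Y''(s)=(e^{-(t-s)/m}-1)Y''(s)+\int_s^te^{-(t-r)/m}\sigma dW,
\]
so $|Z''(t)-Z''(s)|\le|t-s|^{1/2}G$. Kolmogorov's criterion, rescaled to $I$, gives $\osc_IZ''\le|I|^{1/2}G$. The last estimate follows from $\Phi(\Psi|u|)\le\Psi\Phi(|u|)$ and Fubini's theorem.
\end{proof}

The next lemma yields the lower bound. Its proof follows \cite[Lemmas 3.3 and 3.4]{Mik}.

\begin{lemma}\label{lem:lower}
Let $m_n\to0$, $Z_n\in\cA^{m_n}$, $P^{X_n(0)}=P_0$, $Y_n(0)\to0$ in law, and $\sup_nJ(Z_n)<\infty$. Then $\{P^{Z_n}\}$ is tight. The limit along any convergent subsequence is the law of $(\bar X,0)$ for some $\bar X\in\cA$, and $J(\bar X)\le\liminf J(Z_n)$ along that subsequence.
\end{lemma}

\begin{proof}
The processes $U_n:=\int_0^\cdot u_ndt$ and $M_n:=\int_0^\cdot\sigma(t,Z_n)dW$ are tight, since $\Phi$ is superlinear and $\sigma$ is bounded. With $N_n:=U_n+M_n$,
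\[
Y_n=e^{-t/m_n}Y_n(0)+N_n-\Psi N_n,\qquad X_n+Y_n=X_n(0)+Y_n(0)+N_n.
\]
As $m\to0$, $\Psi N\to N$ uniformly on compact sets of continuous paths $N$ starting at $0$. Hence $\sup|Y_n|\to0$ in probability, and $(Z_n,U_n,M_n)$ is tight.

Pass to a further subsequence along which $J(Z_n)$ tends to its lower limit and, by Skorokhod's theorem, $(Z_n,U_n,M_n)\to((\bar X,0),U,M)$ a.s. Then $\bar X=\bar X(0)+U+M$. In the filtration of the limit, $M$ is a martingale with quadratic variation $\int a_0(t,\bar X)dt$. Where $\liminf\int L(t,Z_n;u_n)dt$ is finite, a subsequence of $u_n$ realizing it converges weakly in $L^1$, necessarily to $\dot U$. The integral of a nonnegative continuous integrand that is convex in $u$ is lower semicontinuous under uniform convergence of $z$ and weak $L^1$--convergence of $u$ \cite{Iof}. Fatou's lemma finishes the proof.
\end{proof}

Let $\mathcal L$ be the class of continuous functions $\ell(t,z;u)$ that are convex in $u$ and satisfy $0\le\ell\le C_\ell(1+\Phi(|u|))$. We write $J_\ell$ for the corresponding cost. The following reduction to bounded controls does not rely on Girsanov's theorem for $\bar u$, which need not be square integrable.

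\begin{lemma}\label{lem:bounded}
Let $\bar X\in\cA$ and $J(\bar X)<\infty$. There are $X^R\in\cA$, $R\ge1$, with bounded controls and the same initial law as $\bar X$, such that, as $R\to\infty$, $X^R\to\bar X$ in law and $\limsup J_\ell(X^R)\le J_\ell(\bar X)$ for all $\ell\in\mathcal L$.
\end{lemma}

\begin{proof}
We replace $\bar u$ by its optional projection on the filtration of $\bar X$, which does not increase any $J_\ell$. We continue $\bar X$ beyond $t=1$ with $\bar u=0$ and $\sigma_0(t,\cdot)=\sigma_0(1,\cdot)$.

Put $h:=R^{-2}$ and $w:=|\bar u|1_{\{|\bar u|>R\}}$. Take a finite grid covering $[0,1]$ with $r_0=0$, $r_1\in(0,h]$ and $r_{i+1}=r_i+h$ for $i\ge1$. Let
\[
w_i:=\int_{r_i}^{r_{i+1}}\frac{w(s)}{\sqrt{r_{i+1}-s}}ds\ \ge\ R\int_{r_i}^{r_{i+1}}w\,ds.
\]
Averaging over $r_1$ shows that we can choose it so that
\begin{equation}\label{shift}
\sum_iEw_i\le2R\,E\int_0^1w\,ds.
\end{equation}

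We construct the joint law of $\bar X$ and $X^R$ one interval at a time, starting from $X^R(0)=\bar X(0)$. On each interval, $\bar X$ keeps its conditional law given its own past. Let $E_i$ denote the expectation given everything constructed up to time $r_i$, and let $d_i:=|X^R(r_i)-\bar X(r_i)|$.

\emph{Step 1: a comparison estimate.} Let $b_i(t,x)$ be a jointly measurable version of the conditional expectation of $\bar u(t)1_{\{|\bar u(t)|\le R\}}$ given $\bar X|_{[0,r_i]}$ and $\bar X(t)=x$. Let $X^\circ$ solve \eqref{over} with drift $b_i(t,X^\circ(t))$ and $X^\circ(r_i)=X^R(r_i)$. Let $\varphi$ be continuous, with $|\varphi(x)-\varphi(x')|\le1+R|x-x'|$. We claim that, for $t\in(r_i,r_{i+1}]$,
\begin{equation}\label{compare}
|E_i\varphi(X^\circ(t))-E_i\varphi(\bar X(t))|\le C_1\Big\{\frac{d_i}{\sqrt{t-r_i}}+E_i\int_{r_i}^t\frac{w(s)}{\sqrt{t-s}}ds\Big\}.
\end{equation}
After truncation and mollification, at the expense of a factor $2$, we may take $\varphi\in C_0^\infty$. Let $F$ be given by (F2) with $b=b_i$ and $T=t$. By (F3), $F(s,x)$ is the expectation of $\varphi$ at time $t$ for the diffusion with drift $b_i$ started at $(s,x)$. This diffusion moves by at most $C/R$ in mean, so $|F-\varphi|\le C$. Thus \eqref{grad} gives $|\nabla F(s,\cdot)|\le C(t-s)^{-1/2}$. By (F3) and the definition of $b_i$,
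\[
E_i\varphi(\bar X(t))-F(r_i,\bar X(r_i))=E_i\int_{r_i}^t\langle\nabla F(s,\bar X),\bar u\rangle1_{\{|\bar u|>R\}}ds.
\]
Since $E_i\varphi(X^\circ(t))=F(r_i,X^R(r_i))$, the claim follows.

\emph{Step 2: the coupling.} Put
\[
\psi(r):=\min(2C_1Rr,1)+Rr,\qquad e_i:=\min(2C_1Rd_i,1).
\]
We shall arrange that
\begin{equation}\label{lyap}
E_i\psi(d_{i+1})\le\psi(d_i)-\tfrac12e_i+CE_iw_i.
\end{equation}

If $e_i<1$, take $X^R=X^\circ$ on $[r_i,r_{i+1}]$. Couple $X^R(r_{i+1})$ and $\bar X(r_{i+1})$ optimally for the metric $\psi(|x-x'|)$. This can be done measurably \cite[Corollary 5.22]{Vil}. By the Kantorovich--Rubinstein duality and \eqref{compare}, $E_i\psi(d_{i+1})\le e_i/2+C_1E_iw_i$, which gives \eqref{lyap}.

If $e_i=1$, then $i\ge1$. First sample $\bar X$ on $[r_i,r_{i+1}]$. Let $y(t)$ move from $X^R(r_i)$ straight towards $\bar X(r_{i+1})$ at speed $NR$, stopping on arrival. Here $N\ge2$ is a constant. Drive $X^R$ by a new Brownian motion, with the drift $\dot y-NR\operatorname{sgn}(X^R-y)$, the sign being taken coordinatewise.

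Let $z$ be a coordinate of $X^R-y$ and let $\lambda:=NR/\Lambda$. The drift of $\cosh\lambda z$ is at most $NR\lambda(1-\frac12\cosh\lambda z)$. Hence $E_i\cosh\lambda z\le2$, and $E_i|X^R-y|\le C/(NR)$. Next, $|\bar X(r_{i+1})-\bar X(r_i)|\le(G+w_i)/R$ with $E_iG^2\le C$. Therefore
\[
d_{i+1}\le\Big(d_i-\frac N{2R}\Big)^++\frac{(G-N/2)^++w_i}R+|X^R-y|(r_{i+1}).
\]
The function $\psi$ is subadditive, $\psi(r)\le CRr$, and $\psi((d_i-N/(2R))^+)\le\psi(d_i)-1$. So
\[
E_i\psi(d_{i+1})\le\psi(d_i)-1+C/N+CE_iw_i,
\]
which gives \eqref{lyap} once $N$ is fixed large enough.

The process $X^R$ solves \eqref{over} with a control bounded by $CR$. The filtration on $[r_i,r_{i+1})$ is generated by the data at time $r_i$, by $\bar X(r_{i+1})1_{\{e_i=1\}}$, and by the path of $X^R$.

\emph{Step 3: the cost.} Summing \eqref{lyap} and using \eqref{shift}, we get
\begin{equation}\label{sumd}
R\max_iEd_i+\sum_iEe_i\le CR\,E\int_0^1w\,ds.
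\end{equation}
An interval with $e_i=1$ costs at most $C_\ell h\Phi(R)$. On an interval with $e_i<1$, \eqref{compare} bounds the total variation distance between the conditional laws of $X^R(t)$ and $\bar X(t)$. The integral of this bound over $t$ is at most $Ch(e_i+E_iw_i)$. Thus replacing $X^R$ by $\bar X$ in the integral of $\ell(t,(X^R,0);b_i(t,X^R))$ changes its conditional mean by at most $C_\ell h\Phi(R)(e_i+E_iw_i)$. By Jensen's inequality, $b_i$ can then be replaced by $\bar u1_{\{|\bar u|\le R\}}$. Altogether,
\[
J_\ell(X^R)\le J_\ell(\bar X)+C_\ell\frac{\Phi(R)}RE\int_0^1w\,ds\le J_\ell(\bar X)+C_\ell E\int_0^1\Phi(w)ds,
\]
and the last term tends to $0$. Taking $\ell=\Phi(|u|)$ shows that $\{X^R\}$ is tight. Since $\max_iEd_i\to0$ by \eqref{sumd}, $X^R\to\bar X$ in law.
\end{proof}

We can now approximate $\bar X$ by Langevin dynamics, ignoring the terminal constraint.

\begin{lemma}\label{lem:bulk}
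Let $\bar X\in\cA$, $J(\bar X)<\infty$, $m_n\to0$ and $\nu_n\to\delta_0$ weakly. Let $\mathcal L_0\subset\mathcal L$ be countable. There are $Z_n\in\cA^{m_n}$ with bounded controls such that $P^{Z_n(0)}=P^{\bar X(0)}\times\nu_n$, $Z_n\to(\bar X,0)$ in law, and $\limsup J_\ell(Z_n)\le J_\ell(\bar X)$ for $\ell\in\mathcal L_0$.
\end{lemma}

\begin{proof}
The conclusion is stable under diagonal selection. By Lemma \ref{lem:bounded} and projection, we may therefore assume that $\bar u(t)=b(t,\bar X(\cdot))$, with $b$ bounded and nonanticipative. Approximate $b$ in $L^2(dt\times P^{\bar X})$ by uniformly bounded nonanticipative $b_j$ that are continuous in the path. By (F1), the relative entropy of $P^{\bar X}$ with respect to the law with drift $b_j$ is at most $\frac\Lambda2E\int|b-b_j|^2(t,\bar X)dt$. So the laws converge in total variation, and the costs converge. We may thus assume that $b$ is continuous in the path.

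Let $Z_n$ solve \eqref{kin} with $u=b(t,X_n(\cdot))$ and the prescribed initial law. It exists by (F1) and Girsanov's theorem. By the proof of Lemma \ref{lem:lower}, every limit point solves \eqref{over} with drift $b$. By uniqueness, $Z_n\to(\bar X,0)$ in law. The costs converge because they are expectations of bounded continuous functionals.
\end{proof}

The last three lemmas deal with the terminal constraint. They share the following setting.

\medskip\noindent
(S) $0<m\le\delta\le1/8$, $s_0:=1-\delta$, and $t_0$ is defined by $v(t_0)=\delta$. We are given $\bar X\in\cA$ on a space with filtration $(\cF_s)$. We are also given a solution $Z$ of \eqref{kin} on $[0,t_0]$, whose filtration consists of sub--$\sigma$--fields of $\cF_{s_0}$. The following quantities are finite:
\begin{align*}
K_0&:=E\Phi(|Y(0)|)+E\int_0^{t_0}\Phi(|u|)dt,\\
\cE_0&:=\delta E\Phi\Big(\frac{|\bar X(s_0)-\eta(t_0)|}\delta\Big)+E\int_{s_0}^1\Phi(|\bar u|)ds.
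\end{align*}

Put $\theta:=1/(2\Lambda^4)$. For $k\ge0$, define
\[
v_k:=\theta^k\delta,\qquad s_k:=1-v_k,\qquad v(t_k)=v_k,\qquad\tau_k:=1-t_k,\qquad I_k:=[t_k,t_{k+1}].
\]
Since $f$ is concave and $f(1)=0$, we have $(1-t)f^2/3\le v\le(1-t)f^2$. We also have $\lambda^3v(1-\tau)\le v(1-\lambda\tau)\le\lambda v(1-\tau)$ for $\lambda\le1$. Moreover, $(1-t)/2\le f\le\min(1,(1-t)/m)$ and $0\le1-t-v\le2m$. It follows that $\delta\le\tau_0\le3\delta$ and
\begin{equation}\label{grid}
\theta\le\frac{\tau_{k+1}}{\tau_k}\le\theta^{1/3},\qquad\frac{\tau_k}4\le\sqrt{\frac{v_k}{\tau_k}}\le\min\Big(1,\frac{\tau_k}m\Big),\qquad\int_{I_k}f\,dt\ge c\sqrt{v_k\tau_k}.
\end{equation}
In particular, for nonincreasing $H\ge0$,
\begin{equation}\label{sumint}
\sum_k\tau_kH(\sqrt{\tau_k})\le C\int_0^{\sqrt{3\delta}}H(r)r\,dr.
\end{equation}

In all three lemmas, a target $\hat X_k$ is known at time $t_k$, and we use the control
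\begin{equation}\label{control}
u:=D_k\Big/\int_{I_k}f\,dt\quad\text{on }I_k,\qquad D_k:=\hat X_k-\eta(t_k).
\end{equation}
By \eqref{eta} and \eqref{grid},
\begin{gather}
\eta(t_{k+1})=\hat X_k+\int_{I_k}f\sigma(t,Z)dW,\label{step}\\
\mathfrak c_k:=E\int_{I_k}\Phi(|u|)dt\le C\tau_kE\Phi\Big(\frac{|D_k|}{\sqrt{v_k\tau_k}}\Big).\label{ck}
\end{gather}
If $\sum\mathfrak c_k<\infty$, then $Z$ extends to an element of $\cA^m$, and $X(1)=\lim\hat X_k$ in probability by \eqref{step}.

For subquadratic costs, a bridge suffices.

\begin{lemma}\label{lem:bridge}
Assume (S) and (A3, i). Then $Z$ has an extension in $\cA^m$ with $X(1)=\bar X(1)$ and
\[
E\int_{t_0}^1\Phi(|u|)dt\le C\Big\{\cE_0+\int_0^{\sqrt{3\delta}}\Phi(1/r)r\,dr\Big\}.
\]
\end{lemma}

\begin{proof}
Reveal $\cF_1$ at time $t_0$, continue $W$ independently of $\cF_1$, and take $\hat X_k:=\bar X(1)$. By Jensen's inequality and BDG, $\mathfrak c_0\le C\cE_0+C\tau_0\Phi(\tau_0^{-1/2})$. By \eqref{step}, $|D_{k+1}|\le\sqrt{v_k}\,G$, so $\mathfrak c_{k+1}\le C\tau_k\Phi(\tau_k^{-1/2})$. Now use \eqref{sumint}.
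\end{proof}

For other costs, $\bar X(1)$ must be revealed gradually. The next lemma is the central step of the paper.

\begin{lemma}\label{lem:filter}
Assume (S) and that $\Phi(r)/r^2\le C\Phi(s)/s^2$ for $1\le r\le s\le r^2$. Let $\kappa=0$ or, if $\sigma$ does not depend on $y$, let $\kappa\in[0,1/2]$. Put
\[
\rho_k:=\sqrt{\tau_k}\min\Big(1,\frac{\tau_k}m\Big)^\kappa,\qquad\chi:=\sup_k\frac{\omega(\rho_k)\sqrt{\tau_k}}{\rho_k},\qquad S:=\sum_k\tau_k\Phi\Big(\frac{\omega(\rho_k)}{\sqrt{\tau_k}}\Big).
\]
There is a constant $c>0$ such that, if $\chi\le c$ and $S<\infty$, then $Z$ has an extension in $\cA^m$ with $X(1)=\bar X(1)$ and
\[
E\int_{t_0}^1\Phi(|u|)dt\le C\{\cE_0+\sqrt\delta+S+\chi K_0\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the observations.} Put $s_{-1}:=s_0$ and $\varsigma_k:=\sigma_0(s_{k-1},\bar X(s_{k-1}))$. We construct increasing $\sigma$--fields $\cG_k\supset\cF_{s_{k-1}}$ with two properties. First, $Z|_{[0,t_k]}$ is $\cG_k$--measurable. Second, given $\cG_k$, the law of $B(1)$ is $N(b_k,\Sigma_k)$, where $\Lambda^{-2}v_kI\le\Sigma_k\le\Lambda^2v_kI$. We start with $\cG_0:=\cF_{s_0}$, $b_0=B(s_0)$, $\Sigma_0=v_0I$ and $Q_0:=0$.

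At stage $k$, define the $\cG_k$--measurable matrices
\begin{gather*}
A_k(t):=\varsigma_k^{-1}a(t,Z(t_k))(\varsigma_k^{-1})^*,\qquad\Gamma_k:=\int_{I_k}f^2A_kdt,\\
\Sigma_{k+1}:=\int_{t_{k+1}}^1f^2A_kdt,\qquad Q_{k+1}:=\Sigma_{k+1}^{-1}-v_k^{-1}I.
\end{gather*}
We have $\Lambda^{-2}I\le A_k\le\Lambda^2I$. The choice of $\theta$ then gives
\[
Q_{k+1}\ge\Lambda^2v_k^{-1}I\ge\Sigma_k^{-1}\ge Q_k,\qquad\Sigma_k-\Sigma_{k+1}\ge cv_kI,\qquad\Gamma_k\ge cv_kI.
\]
Take a standard normal vector $\zeta_k$ and a uniform variable $U_k$, independent of each other, of $\cF_1$, and of all earlier such variables. Put
\[
O_k:=(Q_{k+1}-Q_k)^{1/2}B(1)+\zeta_k,\qquad\cG_{k+1}:=\cG_k\vee\cF_{s_k}\vee\sigma[O_k,U_k].
\]

Given $\cF_{s_k}$ and $U_0,\dots,U_k$, the law of $B(1)$ is $N(B(s_k),v_kI)$. For $j\le k$, the matrix $Q_{j+1}-Q_j$ is a function of these data and of $O_0,\dots,O_{j-1}$. So the likelihood of $(O_0,\dots,O_k)$ at $B(1)=x$ is proportional to
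\[
\prod_{j\le k}\exp\big(-\tfrac12|O_j-(Q_{j+1}-Q_j)^{1/2}x|^2\big).
\]
By Bayes' formula, the law of $B(1)$ given $\cG_{k+1}$ is Gaussian with inverse covariance $v_k^{-1}I+Q_{k+1}=\Sigma_{k+1}^{-1}$. Its mean $b_{k+1}$ does not involve $U_k$.

Since $\Sigma_{k+1}$ is $\cG_k$--measurable, the tower property gives, for $\lambda\in\R^d$,
\[
e^{i\langle\lambda,b_k\rangle-\langle\lambda,\Sigma_k\lambda\rangle/2}=E[e^{i\langle\lambda,b_{k+1}\rangle}|\cG_k]\,e^{-\langle\lambda,\Sigma_{k+1}\lambda\rangle/2}.
\]
Hence
\[
\xi_k:=(\Sigma_k-\Sigma_{k+1})^{-1/2}(b_{k+1}-b_k)
\]
is a standard normal vector independent of $\cG_k$.

\emph{Step 2: the Langevin dynamics on $I_k$.} We use \eqref{control} with the $\cG_k$--measurable target
\[
\hat X_k:=\bar X(s_{k-1})+\varsigma_k(b_k-B(s_{k-1})).
\]
Since $b_k=E[B(1)|\cG_k]$, we have $\hat X_k\to\bar X(1)$ in probability.

On an auxiliary space, take a weak solution on $I_k$ whose initial data are distributed as $(Z(t_k),D_k,\varsigma_k)$. For this solution, the vector
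\begin{equation}\label{innov}
\Gamma_k^{-1/2}\varsigma_k^{-1}\int_{I_k}f(t)\sigma(t,Z(t_k))dW(t)
\end{equation}
is standard normal and independent of the initial data. By (F4), we can realize $Z$ and the increments of $W$ on $I_k$ as a function of $(Z(t_k),D_k,\varsigma_k,\xi_k,U_k)$, in such a way that \eqref{innov} equals $\xi_k$. The pair $(\xi_k,U_k)$ is independent of $\cG_k$. So $Z$ solves \eqref{kin} on $I_k$ for the filtration generated by $\cG_k$ and the paths of $(Z,W)$. These paths are $\cG_{k+1}$--measurable, which completes the induction. The filtrations on successive intervals are increasing, and $W$ is a Brownian motion for the resulting filtration.

\emph{Step 3: the error of one step.} From \eqref{step} and \eqref{innov},
\begin{align}
D_{k+1}={}&\int_{s_{k-1}}^{s_k}\bar u\,ds+\int_{s_{k-1}}^{s_k}(\sigma_0(s,\bar X)-\varsigma_k)dB+(\varsigma_{k+1}-\varsigma_k)(b_{k+1}-B(s_k))\notag\\
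&+\varsigma_k\{(\Sigma_k-\Sigma_{k+1})^{1/2}-\Gamma_k^{1/2}\}\xi_k-\int_{I_k}f\{\sigma(t,Z(t))-\sigma(t,Z(t_k))\}dW.\label{error}
\end{align}
For $k\ge0$, let $u_k:=\int_{s_{k-1}}^{s_k}|\bar u|ds$ and
\[
o_k:=\sup_{s_{k-1}\le s\le s_k}|\sigma_0(s,\bar X(s))-\varsigma_k|+\sup_{t\in I_k,\ r\in[t_0,1]}|\sigma(r,Z(t))-\sigma(r,Z(t_k))|.
\]
Let also $o_{-1}:=\sup_{r\in[t_0,1]}|\sigma(r,Z(t_0))-\varsigma_0|$, $A_{-1}:=I$ and $\tau_{-1}:=\tau_0$.

The second and fifth terms of \eqref{error} are martingale increments with quadratic variation at most $Cv_ko_k^2$. The third term is the conditional expectation of $(\varsigma_{k+1}-\varsigma_k)(B(1)-B(s_k))$ given $\cG_{k+1}$, and the two factors here are independent. For the fourth term, note that
\[
\Sigma_k-\Sigma_{k+1}-\Gamma_k=\int_{t_k}^1f^2(A_{k-1}-A_k)dt,\qquad|A_{k-1}-A_k|\le Co_{k-1}.
\]
The square root is Lipschitz on matrices $\ge cI$. So the $\cG_k$--measurable coefficient of $\xi_k$ is at most $C\sqrt{v_k}\,o_{k-1}$. By BDG, Jensen's inequality and \eqref{ck},
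\begin{equation}\label{rec}
\mathfrak c_0\le C\cE_0,\qquad\mathfrak c_{k+1}\le C(\mathfrak a_k+\mathfrak b_k+\mathfrak b_{k-1}),
\end{equation}
where
\[
\mathfrak a_k:=\tau_kE\Phi\Big(\frac{u_k}{\sqrt{v_k\tau_k}}\Big),\qquad\mathfrak b_k:=\tau_kE\Phi\Big(\frac{o_k}{\sqrt{\tau_k}}\Big).
\]
In particular, each $\mathfrak c_k$ is finite.

\emph{Step 4: summation.} Put $r:=u_k/\sqrt{v_k\tau_k}$ and $s:=u_k/v_k$. By \eqref{grid}, $r\le s\le4r/\tau_k$. If $r\le\tau_k^{-1/(2q)}$, then $\tau_k\Phi(r)\le C\sqrt{\tau_k}$. Otherwise $r\ge(8/3)^{1/(2q)}$ and $s\le4r^{1+2q}$. A bounded number of applications of the hypothesis on $\Phi$ then gives $\tau_k\Phi(r)\le Cv_k\Phi(s)$. By Jensen's inequality,
\begin{equation}\label{ak}
\mathfrak a_k\le C\sqrt{\tau_k}+CE\int_{s_{k-1}}^{s_k}\Phi(|\bar u|)ds.
\end{equation}

By \eqref{grid}, $\sqrt{v_k}\le\min(\sqrt{\tau_k},\tau_k/\sqrt m)\le\rho_k$. We apply Lemma \ref{lem:osc} to $Z$ if $\kappa=0$, and to $X$ otherwise. This gives
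\[
\frac{o_k}{\sqrt{\tau_k}}\le\frac2{\sqrt{\tau_k}}\,\omega\Big(\rho_kG+u_k+C\int_{I_k}g\,dt\Big)\le\frac{\omega(\rho_k)}{\sqrt{\tau_k}}G+\frac{C\chi}{\tau_k}\Big(u_k+\int_{I_k}g\,dt\Big).
\]
Hence, for $\chi\le1$ and $k\ge0$,
\begin{equation}\label{bk}
\mathfrak b_k\le C\tau_k\Phi\Big(\frac{\omega(\rho_k)}{\sqrt{\tau_k}}\Big)+C\chi\Big(\mathfrak a_k+E\int_{I_k}\Phi(g)dt\Big).
\end{equation}

Since $m\le\tau_0$, we have $\rho_0=\sqrt{\tau_0}$ and $\omega(\rho_0)\le\chi$. Therefore
\[
\frac{o_{-1}}{\sqrt{\tau_0}}\le\frac{\omega(\sqrt{\tau_0}+|D_0|+2|Y(t_0)|)}{\sqrt{\tau_0}}\le\frac{\omega(\rho_0)}{\sqrt{\tau_0}}G+\frac\chi{\tau_0}\big(|D_0|+2mg_0(t_0)\big).
\]
As $\tau_0\Phi(mg_0/\tau_0)\le m\Phi(g_0)$, Lemma \ref{lem:osc} gives $\mathfrak b_{-1}\le C(S+\cE_0+\chi K_0)$. Combining this with \eqref{rec}--\eqref{bk} and the last estimate of Lemma \ref{lem:osc}, we obtain
\[
\sum_{k\le n}\mathfrak c_k\le C(\cE_0+\sqrt\delta+S)+C\chi\Big(K_0+\sum_{k<n}\mathfrak c_k\Big).
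\]
For $C\chi\le1/2$, we absorb the last sum and let $n\to\infty$.
\end{proof}

Under (A3, iii), Lemma \ref{lem:filter} is efficient only when $\delta$ is comparable to $m$. The final lemma brings us to that situation.

\begin{lemma}\label{lem:middle}
Assume (S) and (A3, iii). Put $\alpha:=1-2/p$ and
\[
\epsilon:=m^{1-p/2}\omega(\sqrt m)^p+\delta^{\alpha(p-2)/2}.
\]
Define $n$ by $m\le v_n<m/\theta$. If $\epsilon$ is less than a suitable constant, then $Z$ can be extended to $[0,t_n]$ so that (S) holds with $v_n$ in place of $\delta$, for an enlarged filtration. The new value $\cE_0'$ of $\cE_0$ satisfies
\[
\cE_0'+E\int_{t_0}^{t_n}|u|^pdt\le C\Big\{\cE_0+\epsilon\Big(1+K_0+E\int_0^1|\bar u|^pds\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $s(t):=1-v(t)$. Continue $W$ by $f\,dW=d[B(s(t))]$, so that it is a Brownian motion for $(\cF_{s(t)})$. Use \eqref{control} with $\hat X_k:=\bar X(s_k)$ for $k<n$.

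By (F1) and (F4), we obtain a solution on $I_k$ that is conditionally independent of $\cF_1$ given its initial data and $W|_{I_k}$. As in the Yamada--Watanabe argument \cite[Chapter IV, \S1]{IW}, the conditional law of $Z|_{[t_k,t]}$ depends on $W$ only up to time $t$. So $B$ remains a Brownian motion when $Z|_{[0,t]}$ is added to $\cF_{s(t)}$.

For $k\le n$ we have $v_k\le\tau_k\le3v_k$. Put $D_k=\bar X(s_k)-\eta(t_k)$ and $d_k:=\tau_k^{1-p}E|D_k|^p$, so that $\mathfrak c_k\le Cd_k$. These numbers are finite because $\sigma$ is bounded. Let
\[
K^p:=1+K_0+E\int_0^1|\bar u|^pds+\sum_{k<n}d_k.
\]
By Lemma \ref{lem:osc}, $\|Y(t)\|_p\le CK\sqrt m$ on $[t_0,t_n]$.

Let $\Delta(t):=\sigma_0(s(t),\bar X(s(t)))-\sigma(t,Z(t))$. For $t\in I_k$,
\begin{equation}\label{sync}
\bar X(s(t))-\eta(t)=\frac{\int_t^{t_{k+1}}f}{\int_{I_k}f}D_k+\int_{s_k}^{s(t)}\bar u\,ds+\int_{t_k}^tf\Delta\,dW.
\end{equation}
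The first two terms have $L^p$--norm at most $K\tau_k^{1-1/p}$. Let $N_k$ be the supremum over $t\in I_k$ of the $L^p$--norm of the third. Since $|s(t)-t|\le2m$ and $\omega(r)\le Cr^\alpha$,
\[
|\Delta|\le\omega(\sqrt{2m}+2|Y|)+C|\bar X(s(t))-\eta(t)|^\alpha.
\]
By BDG,
\[
N_k\le C\sqrt{\tau_k}\,\big\{K\omega(\sqrt m)+(K\tau_k^{1-1/p}+N_k)^\alpha\big\}.
\]
We insert the trivial bound $N_k\le C\sqrt{\tau_k}$ on the right. As $(1+\alpha)/2=1-1/p$, we get $N_k\le CK\tau_k^{1-1/p}$. Inserting this in turn gives
\[
N_k\le CK\sqrt{\tau_k}\,\big\{\omega(\sqrt m)+\tau_k^{\alpha(1-1/p)}\big\}.
\]
Now \eqref{sync} at $t=t_{k+1}$ yields
\[
d_{k+1}\le CE\int_{s_k}^{s_{k+1}}|\bar u|^pds+CK^p\big\{\tau_k^{1-p/2}\omega(\sqrt m)^p+\tau_k^{\alpha(p-2)/2}\big\}.
\]
Summing the geometric series, we find $\sum_{k\le n}d_k\le C\cE_0+C\epsilon K^p$. For small $\epsilon$, the sum contained in $K^p$ can be absorbed. Since $\cE_0'\le Cd_n+\cE_0$, the lemma follows.
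\end{proof}

\section{Proofs of main results}\label{sec:4}

We first join the approximation of Lemma \ref{lem:bulk} to the terminal constructions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:lower}. For (ii), take $Z_n$ from Lemma \ref{lem:bulk}, with $\mathcal L_0$ consisting of $L$ and $(\Phi(|u|)-N)^+$, $N=0,1,\dots$. Then $\{\Phi(|u_n|)\}$ is uniformly integrable for $dt\times P$.

Fix a small $\delta$, and let $n$ be so large that $m=m_n\le\delta$. Partition $\R^d$ into unit cubes with $P_0$--null boundaries. Conditionally on the initial position lying in any one cube of positive measure, $Z_n\to(\bar X,0)$ in law. Apply Skorokhod's theorem on each cube, followed by (F4). We can then realize $(Z_n,u_n,W)$ on $[0,s_0]$ as a function of $\bar X|_{[0,s_0]}$ and an independent variable, in such a way that
\[
|X_n(0)-\bar X(0)|\le\sqrt d,\qquad\sup_{t\le s_0}|Z_n(t)-(\bar X(t),0)|\to0\quad\text{in probability}.
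\]
Add the independent variable to $\cF_0$, and restrict $Z_n$ to $[0,t_0]$.

Since $t_0\to s_0$, we have $\bar X(s_0)-\eta_n(t_0)\to0$ in probability. By \eqref{eta}, its absolute value is at most
\[
\sqrt d+|\bar X(s_0)-\bar X(0)|+|Y_n(0)|+\int_0^{t_0}|u_n|dt+G.
\]
The image of this bound under $\Phi$ is uniformly integrable. Hence (S) holds for large $n$, and
\[
\lim_{n\to\infty}\cE_0=E\int_{1-\delta}^1\Phi(|\bar u|)ds,\qquad\limsup_{n\to\infty}K_0\le E\int_0^1\Phi(|\bar u|)ds.
\]

We claim that $Z_n|_{[0,t_0]}$ has an extension $Z_n^\delta$, with control $u_n^\delta$, such that $X_n^\delta(1)=\bar X(1)$ and
\begin{equation}\label{small}
\lim_{\delta\to0}\limsup_{n\to\infty}E\int_{t_0}^1\Phi(|u_n^\delta|)dt=0.
\end{equation}
Under (A3, i), this is Lemma \ref{lem:bridge}. Under (A3, ii), use Lemma \ref{lem:filter} with $\kappa=0$. Then $\chi\le\omega(\sqrt{3\delta})$, and \eqref{sumint} gives
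\[
S\le C\int_0^{\sqrt{3\delta}}\Phi(\omega(r)/r)r\,dr.
\]
Under (A3, iii), first use Lemma \ref{lem:middle}, in which $\epsilon\to\delta^{\alpha(p-2)/2}$ as $n\to\infty$. Then use Lemma \ref{lem:filter} with $\kappa=\alpha/2$. In this second application, $\tau_0\le3m/\theta$. Put
\[
\epsilon_m:=\sup\{\omega(r)r^{-\alpha}:0<r\le\sqrt{3m/\theta}\},
\]
which tends to $0$ with $m$. Since $\min(1,\tau_k/m)\ge\tau_k$ and $\alpha p=p-2$,
\[
\chi\le\epsilon_m\sup_k\tau_k^{\alpha/2-\alpha(1-\alpha)/2}\le\epsilon_m,\qquad S\le\epsilon_m^p\sum_k\min\Big(1,\frac{\tau_k}m\Big)^{\alpha(p-2)/2}\le C\epsilon_m^p.
\]
This proves \eqref{small} in all cases.

By (A2),
\[
J(Z_n^\delta)\le J(Z_n)+C\delta+CE\int_{t_0}^1\Phi(|u_n^\delta|)dt.
\]
If $\delta_n\to0$ slowly enough, then $\limsup J(Z_n^{\delta_n})\le J(\bar X)$. By Lemma \ref{lem:lower}, $\{Z_n^{\delta_n}\}$ is tight on $[0,1]$. For each $T<1$ and large $n$, $Z_n^{\delta_n}$ has the same law as $Z_n$ on $[0,T]$. So its only limit point is $(\bar X,0)$.
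\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:value}]
Let $m_n\to0$. Theorem \ref{thm:main}, (i) and the first condition in \eqref{Dm} give $\liminf V^{m_n}\ge V^0$. The second condition provides $\nu_n\in D^{m_n}$ as required in Theorem \ref{thm:main}, (ii), so $\limsup V^{m_n}\le V^0$. The assertion about minimizers now follows from Theorem \ref{thm:main}, (i).
\end{proof}

Two of the counterexamples are detected by Fourier coefficients. Let $d=1$. For $\xi>0$, put
\[
h_\xi:=\xi fe^{-\xi^2v/2},\qquad\mu_\xi(dt):=\tfrac12\xi fh_\xi\,dt.
\]
The measure $\mu_\xi$ has mass at most $1$. If $E\int|u|dt<\infty$, then It\^o's formula for $e^{-\xi^2v/2}\cos\xi\eta$ gives
\begin{align}
E\cos\xi X(1)={}&e^{-\xi^2v(0)/2}E\cos\xi\eta(0)-\int_0^1h_\xi E[u\sin\xi\eta]dt\notag\\
&-\int_0^1E[(a(t,Z)-1)\cos\xi\eta]\mu_\xi(dt).\label{fourier}
\end{align}
The same identity holds for $\bar X\in\cA$, with $f=1$, $v=1-t$ and $\eta=\bar X$. In that case it also holds, in the obvious form, for any terminal time in place of $1$. Given frequencies $\xi_k$, we write
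\[
T_k:=[1-2\xi_k^{-2},1-\xi_k^{-2}].
\]

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Corollary \ref{cor:value} shows that (ii) implies (i). Suppose that (ii) fails. Then $p\ge2$ and $\omega(r)\ge cr$ on $[0,1]$.

Let $\lambda$ be a large constant. Take frequencies $\xi_k\ge\lambda$, to be specified below, with successive ratios at least $\lambda$. Put $\epsilon_k:=\omega(1/\xi_k)/(4\omega(1))$ and $\zeta(s):=(1-|2s-3|)^+$, and let
\[
\sigma(t,x)^2=a(t,x):=1+\sum_k\epsilon_k\zeta(\xi_k^2(1-t))\cos\xi_kx.
\]
The $k$th term is supported in $T_k$, and these intervals are disjoint. Over a parabolic distance $r$, that term varies by at most $C\epsilon_k\min(1,\xi_kr)\le C\omega(r)$. So $\sigma$ satisfies (A1) with a multiple of $\omega$. Let $\bar X$ solve \eqref{over} with $\bar u=0$ and $\bar X(0)=0$, and let $P_1:=P^{\bar X(1)}$. Then $V^0(\delta_0,P_1)=0$.

We apply \eqref{fourier} to $\bar X$ with $\xi=\xi_k$. For large $k$ and $t\in T_k$,
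\[
|E\cos2\xi_k\bar X(t)|\le e^{-2\xi_k^2t}+\sup|a-1|\le\tfrac12,
\]
so $E\cos^2\xi_k\bar X(t)\ge1/4$. Hence $T_k$ contributes at most $-c\epsilon_k$, with $c$ independent of $\lambda$. With $x_j:=\xi_k/\xi_j$, we have $\epsilon_j\le\epsilon_k\max(1,x_j)$. The other intervals therefore contribute, in absolute value, at most
\begin{equation}\label{others}
\epsilon_k\sum_{j\ne k}\max(1,x_j)x_j^2e^{-x_j^2/2}\le C\epsilon_k/\lambda.
\end{equation}
Fixing $\lambda$ large, we obtain $|\int\cos(\xi_kx)P_1(dx)|\ge c\epsilon_k$ for large $k$. So for such $k$, every $Z\in\cA^m(\cP(\R),\delta_0;P_1)$ of finite cost satisfies
\begin{equation}\label{need}
c\epsilon_k\le e^{-\xi_k^2v(0)/2}+\sum_j\epsilon_j\mu_{\xi_k}(T_j)+\int_0^1h_{\xi_k}E|u|\,dt.
\end{equation}

\emph{The case $p>2$.} Let $\alpha=1-2/p$. We can choose $\xi_k$ with $\xi_{k+1}\ge\xi_k^2$ and $\epsilon_k\ge c'\xi_k^{-\alpha}$ for some $c'>0$. Take $m=m_k:=M\xi_k^{-2}$. Since $v\ge1-t-2m$,
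\[
e^{-\xi_k^2v/2}\le e^Me^{-\xi_k^2(1-t)/2}.
\]
As in \eqref{others}, the first term on the right of \eqref{need} and the terms with $j\ne k$ are then $o(\epsilon_k)$ for fixed $M$. On $T_k$ we have $f\le2/M$, so $\mu_{\xi_k}(T_k)\le2/M^2$. Finally, $\|h_{\xi_k}\|_{p/(p-1)}\le C_M\xi_k^{-\alpha}$. For a large fixed $M$, \eqref{need} and H\"older's inequality give
\[
\tfrac12c\epsilon_k\le C_M\xi_k^{-\alpha}J(Z)^{1/p}
\]
for large $k$. Thus $\liminf_kV^{m_k}(\cP(\R),\delta_0;P_1)>0$.

\emph{The case $p=2$.} Here $\sum_k\omega(\lambda^{-k})^2=\infty$. Let $\mathcal K$ be the union of the blocks of integers $[2^l,2^{l+1})$ over one residue class of $l$ modulo $4$, chosen so that the sum over $\mathcal K$ still diverges. We use the frequencies $\xi_k=\lambda^k$, $k\in\mathcal K$. If $j,k\in\mathcal K$, then $j\ge k/2$ or $j\le k/8$.

Fix $m>0$. Then $f$ is comparable to $1-t$, and $v$ to $(1-t)^3$. Hence
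\[
\mu_{\xi_k}(T_j)\le C_m\lambda^{2k-6j}\exp(-c_m\lambda^{2k-6j})\le C_m\lambda^{-|2k-6j|}.
\]
So the first two terms on the right of \eqref{need} are at most $C_m\lambda^{-k}$. Changing the variable to $v$ gives $\int h_{\xi_j}h_{\xi_k}dt\le2\lambda^{-|j-k|}$. The Gram matrix of $\{h_{\xi_k}\}$ is therefore bounded on $\ell^2$, and
\[
\sum_{k\in\mathcal K}\Big(\int_0^1h_{\xi_k}E|u|\,dt\Big)^2\le CJ(Z).
\]
If $J(Z)$ were finite, \eqref{need} would imply $\sum_{k\in\mathcal K}\epsilon_k^2<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(i) For every $\lambda>1$ we have $\limsup\Phi(\lambda r)/\Phi(r)=\infty$, since otherwise iteration would bound $\Phi(2r)/\Phi(r)$. Choose $r_k\ge k+3$ with $\Phi(r_k)\ge1$ and $\Phi((1+1/k)r_k)\ge2^k\Phi(r_k)$. Let $\pi_k$ be probabilities proportional to $2^{-k}/\Phi(r_k)$, and put
\[
P_0:=\sum_k\pi_k\delta_{x_k},\qquad P_1:=\sum_k\pi_kN(x_k+r_k,1).
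\]
Using the constant drift $r_k$ from $x_k$ shows that $V^0\le\sum\pi_k\Phi(r_k)<\infty$. If $x_k$ increases fast enough, then $P_1(\{|x-x_k|\le r_k-1\})\le\pi_k/2$ for every $k$.

Let $Z\in\cA^m(\{\delta_0\},P_0;P_1)$. Then $X(1)-X(0)=\int fu\,dt+\int f\,dW$. Given $X(0)=x_k$, we have $|X(1)-X(0)|\ge r_k-1$ with probability at least $1/2$. We also have $|\int f\,dW|\le2$ with conditional probability at least $3/4$. So $|\int fu\,dt|\ge r_k-3$ with conditional probability at least $1/4$. Put $\beta:=\int_0^1f\,dt<1$. By Jensen's inequality,
\[
J(Z)\ge\beta E\Phi\Big(\frac1\beta\Big|\int_0^1fu\,dt\Big|\Big)\ge\frac\beta4\sum_k\pi_k\Phi\Big(\frac{r_k-3}\beta\Big)=\infty.
\]

(ii) Let $\xi_k:=2^{6^k}$ for $k\ge1$. Define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(r):=\begin{cases}\xi_k^{1/2}\max(1,r/\xi_k)^2,&\xi_k^{1/2}\le r\le\xi_k^{3/2},\\ r,&\text{otherwise}.\end{cases}
\]
Then $\Phi'$ is continuous and nondecreasing, $\Phi'(2r)\le4\Phi'(r)$, and $\min(r,\sqrt r)\le\Phi'(r)\le r$. So $\Phi$ has the stated properties, and $\Phi(r)\ge r\Phi'(r)/8$. In particular, $\Phi(r)\ge r^2/8$ on the disjoint intervals $[\xi_k^{1/4},\xi_k^{1/2}]$, and $\Phi(r)\ge r\xi_k^{1/2}/8$ for $r\ge\xi_k^{1/2}$. Also $\Phi(\xi_k)\le\xi_k^{3/2}$.

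Let $\bar X(0)=0$ and $\bar u(t)=\frac14\sum_k\xi_k1_{T_k}(t)\sin\xi_k\bar X(t)$. Take $P_0:=\delta_0$ and $P_1:=P^{\bar X(1)}$. Then $J(\bar X)\le\sum\xi_k^{-1/2}<\infty$. Up to the end of $T_k$ we have $|\bar u|\le\xi_k/4$. So \eqref{fourier} gives $|E\cos2\xi_k\bar X(t)|\le1/4+o(1)$ on $T_k$, and hence $E\sin^2\xi_k\bar X(t)\ge1/4$ there for large $k$. In \eqref{fourier} with $\xi=\xi_k$, the interval $T_k$ thus contributes at most $-c$. The other intervals contribute at most $\sum_{j\ne k}x_je^{-x_j^2/2}=o(1)$, where $x_j=\xi_k/\xi_j$. Therefore
\begin{equation}\label{coef}
\liminf_{k\to\infty}\Big|\int\cos(\xi_kx)P_1(dx)\Big|>0.
\end{equation}

Fix $m>0$ and suppose that $Z\in\cA^m$ has $J(Z)<\infty$. Then $w(t):=E|u(t)|$ satisfies $\int\Phi(w)dt\le J(Z)$. From $h_\xi\le C_m\xi(1-t)e^{-c_m\xi^2(1-t)^3}$ we get $\|h_\xi\|_1\le C_m\xi^{-1/3}$ and $\|h_\xi\|_\infty\le C_m\xi^{1/3}$. Also $\|h_\xi\|_2\le1$. Splitting according to the size of $w$,
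\[
\int_0^1h_{\xi_k}w\,dt\le C_m\xi_k^{-1/12}+\Big(8\int_{\{\xi_k^{1/4}\le w\le\xi_k^{1/2}\}}\Phi(w)dt\Big)^{1/2}+C_m\xi_k^{-1/6}J(Z)\to0.
\]
By \eqref{fourier}, $E\cos\xi_kX(1)\to0$. In view of \eqref{coef}, $P^{X(1)}\ne P_1$.

(iii) Take $P_0:=\delta_0$ and $P_1:=N(0,1)\times\delta_0$, so that $V^0=0$. Suppose that $Z\in\cA^m(\cP(\R^2),P_0;P_1)$ has finite cost. Since $\eta_2(1)=0$, the sum
\[
\int_t^1f\arctan(Y_1)dW_2+\int_t^1fu_2\,ds
\]
is known at time $t$. It is therefore orthogonal to its first summand. By the Cauchy--Schwarz inequality,
\[
\frac1{v(t)}\int_t^1f^2E[\arctan^2Y_1]ds\le E\int_t^1|u|^2ds.
\]
Letting $t\to1$ gives $Y_1(1)=0$ a.s. But then $\int_t^1e^{-(1-s)/m}(dW_1+u_1ds)$ is also known at time $t$. The same argument gives $1\le E\int_t^1|u|^2ds$ for all $t<1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rest}]
Necessity follows from Theorem \ref{thm:counter}, (i). Conversely, if the upper limit is finite, then (A1), (A2) and (A3, ii) hold with $\Phi(r)+r$ in place of $\Phi$, and Corollary \ref{cor:value} applies.
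\end{proof}

\end{document}
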